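\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\EP}{Erd\H{o}s-P\'osa}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1:} \emph{#2}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Which ladders have the edge-\EP\ property?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a ladder has the edge-\EP\ property if and only if it has at most five rungs. This settles the cases of $4$ to $13$ rungs left open by Steck and Ulmer, and it disproves a conjecture of Bruhn, Heinlein and Joos on condensed walls. The positive part holds, with a polynomial bound, for every graph that is a minor of both a ladder and a double fan.
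\end{abstract}

\section{Introduction}

Suppose that a graph has few edge-disjoint subgraphs with an $H$-minor. Can all its $H$-minors then be destroyed by deleting few edges? If the answer is always yes, $H$ is said to have the \emph{edge-\EP\ property}.

The analogous question for vertices goes back to Erd\H{o}s and P\'osa~\cite{EP65}, and by a theorem of Robertson and Seymour~\cite{RS86} its answer is yes precisely for planar~$H$. For edges, planarity is necessary~\cite{RT17} but not sufficient. The first planar graphs without the property, found by Bruhn, Heinlein and Joos~\cite{BHJ21}, were subcubic trees of large pathwidth and ladders with at least $71$ rungs. Large walls and subcubic graphs of large treewidth followed~\cite{BS23a,BS23b}. On the positive side, the property is known for cycles~\cite{BHJ19,CJU19}, for $K_4$~\cite{BH21} and for the multigraphs $\Theta_r$~\cite{RST16}.

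For ladders, the best previous results that we know of are those of Steck and Ulmer~\cite{SU20}. They proved the property for $3$ rungs, disproved it for $14$ or more, and asked what happens in between. We decide all remaining cases.

\begin{theorem}\label{thm:small}
Every ladder with at most $5$ rungs has the edge-\EP\ property.
\end{theorem}

\begin{theorem}\label{thm:long}
No ladder with at least $6$ rungs has the edge-\EP\ property.
\end{theorem}

The proof for three rungs in~\cite{SU20} uses an explicit description of the graphs without such a ladder. We avoid the need for one, and obtain Theorem~\ref{thm:small} as a special case of a general result. The \emph{double fan} $D_n$ consists of a path on $n$ vertices and two further, non-adjacent vertices that are joined to all vertices of the path.

\begin{theorem}\label{thm:general}
Let $H$ be a graph with at least one edge that is a minor of some ladder and of some double fan. Then $H$ has the edge-\EP\ property, with a polynomial edge-\EP\ function.
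\end{theorem}

Besides small ladders, this covers all fans (a path plus a vertex joined to all of it) and their minors with at least one edge. Among these are the cycles and the cycles with one chord, such as the house graph treated in~\cite{SU20}.

The negative results cited above for planar graphs are built on one gadget, the \emph{condensed wall} of~\cite{BHJ21}. It was conjectured that the planar graphs occurring inside this gadget are all well behaved.

\begin{conjecture}[Bruhn, Heinlein and Joos~\cite{BHJ21}]\label{conj}
Every planar minor of a condensed wall has the edge-\EP\ property.
\end{conjecture}

Steck and Ulmer~\cite[Section~5]{SU20} found a ladder with $13$ rungs as a minor of the condensed wall of size~$5$, and proposed the ladders with $4$ to $13$ rungs as a test. Theorem~\ref{thm:long} therefore has the following consequence.

\begin{corollary}
Conjecture~\ref{conj} is false. Each ladder with $6$ to $13$ rungs is a counterexample.
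\end{corollary}

Section~\ref{sec:def} fixes the notation. We prove Theorem~\ref{thm:long} in Section~\ref{sec:long}, and Theorems~\ref{thm:general} and~\ref{thm:small} in Section~\ref{sec:small}. Open questions are collected in Section~\ref{sec:disc}.

\section{Definitions}\label{sec:def}

Graphs are finite and simple. A path may be \emph{trivial}, that is, a single vertex. An \emph{$H$-expansion} is a graph with an $H$-minor. We call $f$ an \emph{edge-\EP\ function} for $H$ if, for every $k\geq1$, every graph $G$ contains $k$ edge-disjoint $H$-expansions or a set $X$ of at most $f(k)$ edges such that $G-X$ has no $H$-minor. The edge-\EP\ property asserts that such a function exists.

The \emph{ladder} $L_\ell$ consists of two disjoint paths $u_1\ldots u_\ell$ and $v_1\ldots v_\ell$, the \emph{stringers}, and the \emph{rungs} $R_i=u_iv_i$ for $i\in[\ell]$. The rungs $R_2,\ldots,R_{\ell-1}$ are \emph{inner}. For $i\in[\ell-1]$, the cycle $S_i=u_iu_{i+1}v_{i+1}v_iu_i$ is the $i$-th \emph{square}. Consecutive squares share a rung, and all other pairs of squares are disjoint. We use the same words and symbols in subdivisions of $L_\ell$. Since $L_\ell$ is subcubic, having an $L_\ell$-minor is equivalent to containing a subdivision of $L_\ell$.

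A \emph{linkage} is a set of vertex-disjoint paths, and its \emph{order} is the number of paths. We often identify a linkage with the union of its paths. A \emph{rerouting} in $G$ of a linkage $\{P_1,\ldots,P_m\}$ is a linkage $\{P_1',\ldots,P_m'\}$ in $G$ in which each $P_i'$ has the same ends as $P_i$.

By a \emph{block} we always mean a block with at least one edge. Edgeless graphs have \emph{depth}~$0$. For $d\geq 1$, a graph has \emph{depth at most $d$} if each of its blocks $B$ has a vertex $w_B$ such that $B-w_B$ has depth at most $d-1$.

\section{Long Ladders}\label{sec:long}

Fix integers $\ell\geq6$ and $r\geq3$. We construct a graph $G_r$ as follows.
\begin{itemize}
\item Take vertices $z_0,\ldots,z_r$.
\item For each $j\in[r]$, add a new cycle $C_j=y^j_1\ldots y^j_{2r}y^j_1$, called a \emph{rim}. Add the edges $z_{j-1}y^j_{2i-1}$ and $z_jy^j_{2i}$ for all $i\in[r]$, and the \emph{jump-edge} $z_{j-1}z_j$. The resulting graph on $V(C_j)\cup\{z_{j-1},z_j\}$ is the \emph{layer} $W_j$; see Figure~\ref{fig:layer}.
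\item Take a copy of $L_{\ell-4}$ whose first rung has ends $z_0$ and $z_r$ and whose other vertices are new. Replace each of its edges by $r$ internally disjoint paths of length~$3$, and call the result $A$.
\end{itemize}

The alternating edges and the jump-edges are taken from the condensed wall, and ladders with multiplied edges are attached to that wall in~\cite{BHJ21,SU20}. The difference is that a layer of the condensed wall contains a path, whose ends are joined to two vertices shared by all layers. We close this path into a cycle and omit those two vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,
 vx/.style={circle,draw,thick,fill=white,inner sep=0pt,minimum size=2mm}]
\foreach \i in {1,...,8}{\node[vx] (y\i) at (\i,0){};}
\node[vx,label=above:$z_{j-1}$] (a) at (4.5,1.5){};
\node[vx,label=below:$z_j$] (b) at (4.5,-1.5){};
\foreach \i in {1,3,5,7}{\draw (a)--(y\i);}
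\foreach \i in {2,4,6,8}{\draw (b)--(y\i);}
\draw[very thick] (y1)--(y2)--(y3)--(y4)--(y5)--(y6)--(y7)--(y8);
\draw[very thick,rounded corners=8pt] (y8)--(8.8,0)--(8.8,2.5)--(0.2,2.5)--(0.2,0)--(y1);
\draw[very thick] (a)--(b);
\end{tikzpicture}
\caption{A layer for $r=4$. The rim and the jump-edge are thick.}\label{fig:layer}
\end{figure}

We call $A,W_1,\ldots,W_r$ the \emph{parts} of $G_r$. They are edge-disjoint and are arranged in a ring. Hence a cycle of $G_r$ either lies in one part, or it is \emph{round}: it consists of a $z_0$--$z_r$-path in $A$ and a $z_{j-1}$--$z_j$-path in every $W_j$.

\subsection{Finding one ladder}

\begin{lemma}\label{lem:one}
If $X$ is a set of at most $r-3$ edges, then $G_r-X$ contains a subdivision of $L_\ell$.
\end{lemma}

\begin{proof}
Some layer $W_j$ with $2\leq j\leq r-1$ has no edge in $X$. We use $C_j$ as the first square, with second rung $y^j_1y^j_2$. The edges $y^j_1z_{j-1}$ and $y^j_2z_j$ continue the stringers, and the jump-edge is the third rung.

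Every layer $W_i$ contains $r$ edge-disjoint $z_{i-1}$--$z_i$-paths of length~$3$, one of which avoids $X$. So the stringers extend by two disjoint non-trivial paths, from $z_{j-1}$ to $z_0$ and from $z_j$ to $z_r$. In $A$, at least three of the paths replacing any given edge avoid $X$. One such path for each edge supplies the rungs $R_4,\ldots,R_{\ell-1}$ and the stringers between them. A second path between the ends of $R_{\ell-1}$ completes the last square.
\end{proof}

\subsection{Excluding two ladders}

\begin{lemma}\label{lem:rim}
Every subdivision $U$ of $L_\ell$ in $G_r$ contains a round cycle. Moreover, $U$ contains the rim and the jump-edge of some layer.
\end{lemma}

\begin{proof}
The ends of the inner rungs of $U$ are $2\ell-4$ vertices of degree~$3$ in $U$. Only $2\ell-8$ vertices of $A$ have degree at least $3$ in $G_r$. Therefore
\begin{equation}\label{eq:two}
\text{at least two inner rungs of $U$ are not contained in $A$.}
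\end{equation}

\claim{1}{Some square of $U$ is round.}

Otherwise each square lies in one part. Consecutive squares share an edge, so all of $U$ lies in one part, which by~\eqref{eq:two} is a layer $W_j$. One of the three disjoint squares $S_1,S_3,S_5$ avoids $z_{j-1}$ and $z_j$, and thus equals $C_j$. This leaves just two vertices for the other two squares, which is impossible.

\claim{2}{Some square of $U$ lies in a layer and is disjoint from a round square.}

Suppose not. Any two round cycles meet, so every square that is disjoint from a round square then lies in $A$. Let $S_i$ be round. Reversing the ladder if necessary, we may assume $i\geq3$.

If $S_{i-1}$ is round, then all squares other than $S_{i-1},S_i$ are disjoint from a round square and lie in $A$. Hence every inner rung other than $R_i$ lies in $A$. If $S_{i-1}$ is not round, then it lies in $A$, since it shares an edge with $S_{i-2}\subseteq A$. Now all squares other than $S_i,S_{i+1}$ lie in $A$, and so does every inner rung other than $R_{i+1}$. Both outcomes contradict~\eqref{eq:two}, which proves the claim.

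\medskip
Let $S\subseteq W_j$ be a square that is disjoint from a round square $S'$. As $S'$ contains $z_{j-1}$ and $z_j$, we have $S=C_j$. Then $S'$ crosses $W_j$ without meeting the rim, so it uses the jump-edge.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}

\begin{proof}
Let $U$ be a subdivision of $L_\ell$ in $G_r$. By Lemma~\ref{lem:rim}, it contains the rim and the jump-edge of a layer $W_j$. The other edges of $W_j$ form two disjoint stars with centres $z_{j-1}$ and $z_j$. Thus $G_r-E(U)$ has no round cycle and, again by Lemma~\ref{lem:rim}, no subdivision of $L_\ell$.

So $G_r$ has no two edge-disjoint $L_\ell$-expansions. By Lemma~\ref{lem:one}, an edge-\EP\ function $f$ would have to satisfy $f(2)\geq r-2$ for every $r\geq 3$.
\end{proof}

\section{Small Ladders}\label{sec:small}

We now prove Theorem~\ref{thm:general}. Up to a bounded number of edges, a minimal $H$-expansion is a linkage of bounded order, and this linkage may be rerouted freely. Linear programming duality gives two possibilities. Either there are edge weights of small total under which every expansion is heavy, or there is a random expansion that uses each edge with small probability. In the first case we round the weights to a hitting set. In the second we draw several expansions independently and reroute them so that they become edge-disjoint. Both steps are inductions on the depth.

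Passing through the fractional problem is a well-known method for piercing theorems; see for instance Alon~\cite{Alon98}. The double fan is needed for one purpose only. It ensures that a linkage can be rerouted so as not to destroy high edge-connectivity, in contrast to the rims of Section~\ref{sec:long}.

\subsection{Useful Techniques}

We rely on two published theorems.

\begin{theorem}[Cames van Batenburg, Huynh, Joret and Raymond~\cite{CHJR19}]\label{thm:vertex}
For every planar graph $H$ there is a constant $\alpha$ such that, for every $k\ge1$, every graph contains $k$ vertex-disjoint $H$-expansions or a set of at most $\alpha k\log(k+1)$ vertices meeting all $H$-expansions.
\end{theorem}

\begin{theorem}[Huynh, Joret, Micek, Seweryn and Wollan~\cite{HJMSW22}]\label{thm:depth}
For every $t$ there is a $d$ such that every graph without an $L_t$-minor has a vertex colouring with $d$ colours in which every connected subgraph without a cutvertex has a colour that occurs in it exactly once.
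\end{theorem}

A graph with such a colouring has depth at most $d$. Indeed, one colour forces the graph to be edgeless, and otherwise we take for $w_B$ a vertex whose colour is unique in $B$ and apply induction to $B-w_B$.

Next we describe how a linkage runs through the blocks of a graph $G$. Let $T$ be the forest whose nodes are the vertices and the blocks of $G$, where each block is adjacent to its vertices. Root every component of $T$ at a vertex of $G$, and think of the roots as being on top. We write $p(B)$ for the parent of a block $B$. For a vertex $x$ that is not a root, $B_x$ denotes its parent and $x^+=p(B_x)$. The \emph{ancestors} of $x$ are $x^+,x^{++},\ldots$\,. Every $x$--$x^+$-path lies in $B_x$, and a path from $x$ to one of its ancestors passes through all intermediate ancestors in order.

Let $\cP$ be a linkage in $G$. A path that meets a block meets it in a subpath. The \emph{trace} $\cP^B$ of $\cP$ in a block $B$ is the linkage that consists of the non-empty paths $P\cap B$ for $P\in\cP$, together with the trivial path $p(B)$ if no path of $\cP$ contains $p(B)$. With respect to $\cP$, the block $B$ is
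\begin{itemize}
\item \emph{idle} if $\cP^B$ has no edge;
\item a \emph{passage} with \emph{entry} $x$ if $\cP^B$ consists of a single path, with ends $x\neq p(B)$ and $p(B)=x^+$;
\item \emph{exceptional} otherwise.
\end{itemize}
For an end $a$ of a path $P\in\cP$, the \emph{ascent} from $a$ is the sequence $a,a^+,a^{++},\ldots$, continued as long as its terms exist and lie on $P$.

\begin{lemma}\label{lem:trace}
Let $\cP$ be a linkage of order at most $c$ in $G$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Given a rerouting of $\cP^B$ in $B$ for every block $B$, there is a rerouting of $\cP$ in $G$ whose edge set is the union of their edge sets.
\item At most $2c$ blocks are exceptional.
\item If $x$ is the entry of a passage, then $x$ and $x^+$ are consecutive terms of one of the at most $2c$ ascents.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A non-trivial $P\in\cP$ is a concatenation of non-trivial paths $P\cap B$ whose blocks lie along a path of $T$. Replacing each of them by its rerouted version gives a path $P'$ with the same ends. For trivial $P$, let $P'=P$.

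We check that the paths $P'$ are disjoint. Call a vertex $u$ of a block $B$ \emph{loose} in $B$ if it is not an end of a path of $\cP^B$. In that case, either $u$ is an inner vertex of some $P\cap B$, or $u$ does not lie on $\cP$ and $B=B_u$. Either way, $u$ is not a trivial path of $\cP$, and it is a trivial path of the trace in every other block containing it. So $u$ can enter a path $P'$ only through the rerouting in $B$, whose paths are disjoint. A vertex that is loose in no block lies on $P'$ only if it lies on $P$.

(ii) If $B$ is exceptional, then for some $P\in\cP$ either $P$ meets $B$ and avoids $p(B)$, or $p(B)$ is an inner vertex of $P\cap B$. In the first case $P$ lies entirely below $B$ in $T$, and $B$ is the parent of the highest vertices of $P$. In the second case $p(B)$ is the unique highest vertex of $P$, and $B$ contains both edges of $P$ at that vertex. Thus each $P$ accounts for at most one block in each case.

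(iii) Follow the path of $\cP$ that forms the passage from $x^+$ through $x$ to its end $a$. After $x$ it does not meet $B_x$ again, so it stays below $x$. Hence $x$ is $a$ or an ancestor of $a$, and the ascent from $a$ contains $x$ and $x^+$.
\end{proof}

The following observation carries both inductions. If $\cP$ has order at most $c$ and $w$ is a vertex of a block $B$, then $\cP^B-w$ is a linkage of order at most $c+2$. By putting back what was deleted,
\begin{equation}\label{eq:extend}
\begin{minipage}[c]{0.85\textwidth}\em
every rerouting of $\cP^B-w$ in $B-w$ extends to a rerouting of $\cP^B$ in $B$ whose only further edges are the at most two edges of $\cP^B$ at $w$.
\end{minipage}
\end{equation}

\subsection{Rerouting a Linkage}

Call a graph $G$ \emph{$s$-tame} if, for all distinct vertices $z,z'$ and any $s$ internally disjoint $z$--$z'$-paths, no path in $G-\{z,z'\}$ meets all of them. Subgraphs of $s$-tame graphs are $s$-tame.

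\begin{lemma}\label{lem:tame}
A graph without $k$ edge-disjoint $D_h$-expansions is $s$-tame for $s=(2kh)^{h+1}$.
\end{lemma}

\begin{proof}
Suppose that a path $P$ avoiding $z$ and $z'$ meets the interiors $I_1,\ldots,I_s$ of $s$ internally disjoint $z$--$z'$-paths. Define a graph $\Gamma$ on $[s]$ by joining $i\ne j$ if some subpath $Q_{ij}$ of $P$ runs from $I_i$ to $I_j$ and has no inner vertex in $I_1\cup\ldots\cup I_s$. Fix one such subpath for each edge of $\Gamma$. These subpaths are internally disjoint, and $\Gamma$ is connected. Put $\Delta=2kh$.

Suppose first that some $i$ has degree at least $\Delta$ in $\Gamma$. Each vertex is an end of at most two of the subpaths. So $i$ has $kh$ neighbours $j$ for which the paths $Q_{ij}$ have distinct ends on $I_i$. Partition $I_i$ into $kh$ subpaths, each containing one of these ends, and add to each the corresponding graph $Q_{ij}\cup I_j$. We obtain a sequence of $kh$ disjoint connected graphs, each adjacent to $z$, to $z'$ and to the next one. Groups of $h$ consecutive graphs give $k$ edge-disjoint $D_h$-expansions, a contradiction.

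Every path on $h$ vertices in $\Gamma$ also yields a $D_h$-expansion, and disjoint paths yield edge-disjoint expansions. A maximal family of disjoint such paths thus has fewer than $k$ members. Its vertices, together with an arbitrary vertex of $\Gamma$, form a non-empty set of size at most $kh$ from which every vertex of $\Gamma$ has distance at most $h-1$. Hence $s\leq kh(1+\Delta+\ldots+\Delta^{h-1})<\Delta^{h+1}$, a contradiction.
\end{proof}

For positive integers $c,k,s,t$, let
\[
\lambda(c,k,s,t)=k(c+2)(c^2t^2+k+1)^2(3s+k)(k+6).
\]
The next proof begins by separating paths with the theorems of Menger and of Erd\H{o}s and Szekeres, a step that also appears in~\cite{HJMSW22}.

\begin{lemma}\label{lem:reroute}
Let $G$ be an $s$-tame graph without an $L_t$-minor, and let $\cP$ be a linkage of order at most $c$ in $G$. Let $p$ be a vertex, and let $x_1,\ldots,x_m$, where $m\leq k$, be vertices other than $p$, not necessarily distinct. Suppose that each $x_j$ is joined to $p$ by $\lambda(c,k,s,t)$ edge-disjoint paths. Then there are a rerouting $\cP'$ of $\cP$ and $x_j$--$p$-paths $Q_j$ in $G$ such that $\cP',Q_1,\ldots,Q_m$ are pairwise edge-disjoint.
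\end{lemma}

\begin{proof}
Put $\zeta=c^2t^2+k+1$, $q=(3s+k)(k+6)$ and $n=(c+2)\zeta^2q$, so that $\lambda(c,k,s,t)=kn$. Let $P_1,P_2,\ldots$ be the paths of $\cP$.

For $i\neq j$, there are no $t^2$ disjoint $P_i$--$P_j$-paths. Otherwise, by the Erd\H{o}s--Szekeres theorem, $t$ of them would meet $P_i$ and $P_j$ in the same or in opposite order, giving a subdivision of $L_t$. By Menger's theorem there is thus a set $Z$ of at most $\zeta$ vertices, including $p,x_1,\ldots,x_m$, such that no component of $G-Z$ meets two paths of $\cP$. Let $V_i$ consist of the vertices of $P_i$ and of all components of $G-Z$ that meet $P_i$. The sets $V_i$ are pairwise disjoint. So we obtain a rerouting $\cP'$ from any choice of paths $P_i'\subseteq G[V_i]$ with the same ends as $P_i$.

There are $mn$ edge-disjoint paths in $G$ of which $n$ run from $x_j$ to $p$, for each $j\in[m]$. To see this, add a source with $n$ parallel edges to $x_j$ for each $j$. A cut between the source and $p$ contains all $mn$ new edges or separates some $x_j$ from $p$. It therefore has at least $mn$ edges, and Menger's theorem applies.

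Cut these $mn$ paths at the vertices of $Z$ into \emph{segments}. A segment with non-empty interior has \emph{type $i$} if its interior lies in $V_i$, and \emph{type $0$} if its interior avoids all $V_i$. The remaining segments are single edges, which form one more type. A \emph{class} consists of all segments with a given pair of ends and a given type. It is \emph{large} if it has at least $q$ members; in particular, its members are then not single edges. There are at most $(c+2)\zeta^2$ classes, so fewer than $n$ segments lie in classes that are not large. Hence, for each $j$, one of our $x_j$--$p$-paths, say $Q_j^*$, has all its segments in large classes.

\claim{1}{The paths $P'_i$ can be chosen so that, for every large class $\cS$ with ends $z,z'$, the graph $\bigcup\cS$ contains $k$ edge-disjoint $z$--$z'$-paths without an edge in $\cP'$.}

Every edge of $\bigcup\cS$ is incident with an inner vertex of a member of $\cS$. So there is nothing to do for type~$0$, and for type $i\geq1$ only the path $P_i'$ matters. Fix $i\ge1$, and consider a large class $\cS$ of type $i$.

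Suppose that $\bigcup\cS$ contains $3s+k$ internally disjoint $z$--$z'$-paths. However $P_i'$ is chosen, $P_i'-\{z,z'\}$ has at most three components, and by tameness each of them meets fewer than $s$ of these paths. So at least $k$ of the paths have their interior disjoint from $P_i'$, and thus share no edge with it.

Otherwise call $\cS$ \emph{narrow}. By Menger's theorem, some set of fewer than $3s+k$ vertices other than $z,z'$ meets all members of $\cS$. Hence a vertex $u_{\cS}$ lies in the interior of at least $k+6$ members. Let $\cS^*$ be the set of these members, and let $K_{\cS}\subseteq G[V_i]$ be the union of their interiors. The graphs $K_{\cS}$ are pairwise edge-disjoint.

For every narrow class $\cS$ of type $i$, delete the edges of $K_{\cS}$ from $G[V_i]$ and add a new vertex adjacent to all vertices of $K_{\cS}$. The ends of $P_i$ are still joined by a path. Where this path visits the new vertex of $\cS$, replace the visit by a walk through $u_{\cS}$ within the interiors of at most two members of $\cS^*$. The resulting walk in $G[V_i]$ contains a path $P_i'$ with the same ends as $P_i$. For each narrow $\cS$, this path uses edges from the interiors of at most two members of $\cS^*$, and it has at most four edges at $z$ and $z'$. So at least $k$ members of $\cS^*$ share no edge with $P_i'$. This proves the claim.

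\medskip
Number the $k$ paths of Claim~1 in each large class. Replace every segment of $Q_j^*$ by the $j$-th path of its class. We obtain $x_j$--$p$-walks that are edge-disjoint from each other and from $\cP'$, and these contain the paths $Q_j$.
\end{proof}

\subsection{Packing Random Linkages}

A random subgraph of $G$ is \emph{$\varepsilon$-spread} if it contains each edge of $G$ with probability at most $\varepsilon$.

\begin{lemma}\label{lem:pack}
For all $d\geq0$ and $c,t\geq1$ there is a non-zero polynomial $\pi_{d,c,t}$ with non-negative coefficients such that the following holds for all $k,s\geq1$ and $0<\delta\leq1$. Let $G$ be an $s$-tame graph of depth at most $d$ without an $L_t$-minor. Let $\cP$ be an $\varepsilon$-spread random linkage of order at most $c$ in $G$, where $1/\varepsilon\geq\pi_{d,c,t}(k,s,1/\delta)$. Then, with probability at least $1-\delta$, independent copies $\cP_1,\ldots,\cP_k$ of $\cP$ have pairwise edge-disjoint reroutings in $G$.
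\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ there are no edges, and $\pi_{0,c,t}=1$ will do. For $d\geq1$, put
\[
\lambda=\lambda(c+1,k,s,t),\qquad \eta=\frac{\delta}{16ck^2},\qquad \delta'=\frac{\delta\eta}{16c}
\]
and
\[
\pi_{d,c,t}(k,s,1/\delta)=\pi_{d-1,c+2,t}(k,s,1/\delta')+\frac{24c\lambda k^2}{\delta}+\frac{k^2}{\delta'}.
\]
This is a polynomial in $k$, $s$ and $1/\delta$.

Fix the rooted forest $T$. A vertex $x$ other than a root is \emph{weak} if it is not joined to $x^+$ by $\lambda$ edge-disjoint paths. For each weak $x$, fix a set $X_x$ of fewer than $\lambda$ edges that separates $x$ from $x^+$. A path containing $x$ and $x^+$ has an edge in $X_x$, so
\begin{equation}\label{eq:weak}
\Pr[\text{some path of $\cP$ contains $x$ and $x^+$}]\leq\lambda\varepsilon\quad\text{for every weak $x$.}
\end{equation}

Let $\cD(\cP)$ be the set of blocks that are exceptional or are passages with a weak entry. On each ascent that has a weak vertex other than its last term, call the highest such vertex a \emph{marker} of $\cP$. There are at most $2c$ markers. Let $\cK(\cP)$ consist of the exceptional blocks and the blocks $B_y$ for the markers $y$. By Lemma~\ref{lem:trace}~(ii), $|\cK(\cP)|\leq4c$.

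A block $B\in\cD(\cP)\setminus\cK(\cP)$ is a passage with a weak entry $x$. By Lemma~\ref{lem:trace}~(iii), $x$ and $x^+$ lie on an ascent. The marker of this ascent is not $x$, so it is an ancestor of $x$. Therefore,
\begin{equation}\label{eq:marker}
\begin{minipage}[c]{0.85\textwidth}\em
if $B\in\cD(\cP)\setminus\cK(\cP)$, then $\cP$ has a marker $y$ that is $p(B)$ or an ancestor of $p(B)$, such that some path of $\cP$ contains $p(B)$ and $y^+$.
\end{minipage}
\end{equation}

Call a block $B$ \emph{popular} if $\Pr[B\in\cK(\cP)]\geq\eta$. There are at most $4c/\eta$ popular blocks.

\claim{1}{If $B$ is not popular, then $\Pr[B\in\cD(\cP)]\leq\eta+\lambda\varepsilon$.}

If neither $p(B)$ nor any of its ancestors is weak, then by~\eqref{eq:marker} the event $B\in\cD(\cP)\setminus\cK(\cP)$ does not occur. Otherwise let $y_0$ be the lowest weak vertex among them, which depends only on $B$. By~\eqref{eq:marker}, the event implies that a path of $\cP$ contains $y_0$ and $y_0^+$. The claim now follows from~\eqref{eq:weak}.

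\claim{2}{With probability at least $1-\delta/2$, every unpopular block lies in $\cD(\cP_i)$ for at most one $i$.}

Fix $i\neq j$ and condition on $\cP_i$. By Claim~1, the probability that $\cD(\cP_j)$ contains an unpopular block of $\cK(\cP_i)$ is at most $4c(\eta+\lambda\varepsilon)$. By~\eqref{eq:weak}, the probability that a path of $\cP_j$ contains $y$ and $y^+$ for some marker $y$ of $\cP_i$ is at most $2c\lambda\varepsilon$. Summed over all ordered pairs $(i,j)$, these events have probability at most
\[
k^2(4c\eta+6c\lambda\varepsilon)\leq\delta/4+\delta/4.
\]
Assume that none of them occurs, and suppose that an unpopular block $B$ lies in $\cD(\cP_i)\cap\cD(\cP_j)$ for some $i\ne j$. Then $B$ lies in neither $\cK(\cP_i)$ nor $\cK(\cP_j)$. Let $y_i$ and $y_j$ be the markers given by~\eqref{eq:marker}. Both are $p(B)$ or ancestors of it, so we may assume that $y_j$ is $y_i$ or an ancestor of $y_i$. The path of $\cP_j$ that contains $p(B)$ and $y_j^+$ then contains $y_i$ and $y_i^+$. This is one of the excluded events, and the claim is proved.

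\claim{3}{With probability at least $1-\delta/2$, for every popular block $B$ the traces $\cP_1^B,\ldots,\cP_k^B$ have pairwise edge-disjoint reroutings in $B$.}

Fix a popular block $B$. The random linkage $\cP^B-w_B$ is $\varepsilon$-spread and has order at most $c+2$. By induction, the linkages $\cP_i^B-w_B$ have pairwise edge-disjoint reroutings in $B-w_B$ with probability at least $1-\delta'$. Each trace has at most two edges at $w_B$, so the probability that two traces share such an edge is at most $\binom k2\cdot2\varepsilon\leq\delta'$. By~\eqref{eq:extend}, the statement fails for $B$ with probability at most $2\delta'$. As $(4c/\eta)\cdot2\delta'=\delta/2$, the claim follows.

\medskip
Suppose that the events of Claims~2 and~3 both occur, and let $B$ be unpopular. With at most one exception, each trace $\cP_i^B$ has no edge or is a single path whose ends are $p(B)$ and a vertex joined to $p(B)$ by $\lambda$ edge-disjoint paths in $B$. Apply Lemma~\ref{lem:reroute} in $B$ to these entries and to the one remaining trace, or to the empty linkage if there is none. This gives pairwise edge-disjoint reroutings of the traces in $B$. We now have such reroutings in every block, and Lemma~\ref{lem:trace}~(i) assembles them.
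\end{proof}

\subsection{Rounding Edge Weights}

Given $\omega\colon E(G)\to\mathbb{R}_{\geq0}$, the \emph{weight} $\omega(G')$ of a subgraph $G'$ is the sum of the weights of its edges. Distances are measured in $G$ with respect to $\omega$. Claim~1 below is the standard ball-growing argument for multicuts; compare~\cite{GVY96}.

\begin{lemma}\label{lem:round}
For all $d\geq0$ and $c\geq1$ there is a polynomial $\rho_{d,c}$ such that the following holds. If $G$ has depth at most $d$ and $\omega(G)\leq\mu$, then there is a set $X$ of at most $\rho_{d,c}(\mu)$ edges such that every linkage of order at most $c$ in $G-X$ has a rerouting in $G$ of weight at most~$1$.
\end{lemma}

\begin{proof}
We use induction on $d$, starting with $\rho_{0,c}=0$. Let $d\geq1$, and put $\gamma=1/(8c)$ and $N=\mu/\gamma$.

\claim{1}{There is a set $X_0$ of at most $32N^2$ edges such that any two vertices in the same component of $G-X_0$ have distance at most $\gamma$ in $G$.}

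Components of $G$ of weight at most $\gamma$ need no attention. In the other components, choose a maximal set $Y$ of vertices at pairwise distance greater than $\gamma/4$. Such a component $K$ has a closed walk through all its vertices of weight at most $2\omega(K)$. Hence $|Y\cap V(K)|\leq8\omega(K)/\gamma$, and $|Y|\leq8N$.

For $y\in Y$, consider the closed ball around $y$ with a radius chosen uniformly from $[\gamma/4,\gamma/2]$. An edge $e$ has exactly one end in it with probability at most $4\omega(e)/\gamma$. So we can fix a radius for which at most $4N$ edges leave the ball. Let $X_0$ consist of these edges, for all $y\in Y$. By the maximality of $Y$, each vertex of the components under consideration lies in one of the balls. Its component in $G-X_0$ lies in the same ball, which proves the claim.

\medskip
At most $N$ blocks $B$ have weight greater than $\gamma$. For each of them, apply the induction hypothesis to $B-w_B$, with weights $\omega/\gamma$ and order $c+2$, to obtain a set $X_B$. Let $X$ consist of $X_0$, the sets $X_B$, and all edges of weight greater than $\gamma$. Then
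\[
|X|\leq32N^2+N\rho_{d-1,c+2}(N)+N=:\rho_{d,c}(\mu).
\]

Let $\cP$ be a linkage of order at most $c$ in $G-X$. We reroute its traces in the blocks of $G$. In an exceptional block of weight at most $\gamma$, keep the trace. In any other exceptional block $B$, the choice of $X_B$ and~\eqref{eq:extend} give a rerouting of weight at most $3\gamma$. By Lemma~\ref{lem:trace}~(ii), the exceptional blocks contribute at most $6c\gamma$ in total.

In a passage with entry $x$, use a shortest $x$--$x^+$-path. Along an ascent, the distances between consecutive terms add up to the distance between the first and the last term. These two lie on a common path in $G-X_0$, so their distance is at most $\gamma$. By Lemma~\ref{lem:trace}~(iii), the passages contribute at most $2c\gamma$. Lemma~\ref{lem:trace}~(i) now gives a rerouting of $\cP$ of weight at most $8c\gamma=1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:general} and~\ref{thm:small}}

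We first treat graphs that exclude a fixed ladder.

\begin{lemma}\label{lem:main}
Let $H$ be a minor of $D_h$ with at least one edge, and let $t\geq1$. There is a polynomial $g$ such that, for every $k\ge1$, every graph $G$ without an $L_t$-minor contains $k$ edge-disjoint $H$-expansions or a set $X$ of at most $g(k)$ edges such that $G-X$ has no $H$-minor.
\end{lemma}

\begin{proof}
A \emph{frame} is a pair $(\cP,F)$ with the following properties: $\cP$ is a linkage, $F$ is a set of edges each of which joins ends of two distinct paths of $\cP$, and contracting every path of $\cP$ in $\cP\cup F$ leaves a graph with an $H$-minor. If $\cP'$ is a rerouting of $\cP$, then $(\cP',F)$ is a frame as well.

\claim{1}{There is a constant $c$, depending only on $H$, such that every $H$-expansion contains a frame $(\cP,F)$ in which the order of $\cP$ and the size of $F$ are at most $c$.}

Choose disjoint trees $T_v$ for $v\in V(H)$ and a connecting edge between $T_u$ and $T_v$ for each $uv\in E(H)$, such that their union $M$ is minimal. Every leaf of a non-trivial $T_v$ is then an end of a connecting edge. Let $J$ consist of the ends of the connecting edges and the vertices whose degree in their tree is not~$2$. Let $F$ be the set of edges of $M$ with an end in $J$. Both $|J|$ and $|F|$ are bounded in terms of $H$. The at most $|J|+|F|$ components of $M-F$ are paths, each within one tree $T_v$. They form a frame with $F$, which proves the claim.

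\medskip
From now on we consider only frames that obey these bounds. By Theorem~\ref{thm:depth}, the depth of $G$ is at most a constant $d$ that depends only on $t$. Assume that $G$ has no $k$ edge-disjoint $H$-expansions. By Lemma~\ref{lem:tame}, $G$ is $s$-tame for $s=(2kh)^{h+1}$. Put
\[
m=(2c+1)k\qquad\text{and}\qquad\mu=\pi_{d,c,t}(m,s,2)+2cm^2,
\]
and note that $\mu$ is a polynomial in $k$.

\claim{2}{There is no $(1/\mu)$-spread random frame in $G$.}

Suppose there is one, and draw independent copies $(\cP_i,F_i)$ for $i\in[m]$. By Lemma~\ref{lem:pack}, with probability at least $1/2$ the linkages $\cP_i$ have pairwise edge-disjoint reroutings $\cP_i'$. The probability that two of the sets $F_i$ intersect is at most $\binom m2c/\mu\leq1/4$. So we can fix an outcome in which the reroutings exist and the sets $F_i$ are pairwise disjoint.

Join distinct $i,j\in[m]$ if $F_i$ contains an edge of $\cP_j'$ or $F_j$ contains an edge of $\cP_i'$. Each $F_i$ contains edges of at most $c$ of the linkages $\cP_j'$. Hence every subgraph of this auxiliary graph has average degree at most $2c$. It is therefore $(2c+1)$-colourable and has an independent set of size $k$. The corresponding frames $(\cP_i',F_i)$ are $k$ edge-disjoint $H$-expansions, a contradiction. This proves the claim.

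\medskip
Consider the linear program that assigns non-negative values to the frames in $G$, such that the frames containing any given edge have total value at most~$1$, and that maximises the sum of all values. By Claim~2, its optimum is less than $\mu$. By duality, there are weights $\omega\colon E(G)\to\mathbb{R}_{\geq0}$ with $\omega(G)\leq\mu$ under which every frame has weight at least~$1$.

Apply Lemma~\ref{lem:round} to the weights $3\omega$, and add to the resulting set all edges $e$ with $\omega(e)>1/(3c)$. We obtain a set $X$ with
\[
|X|\leq\rho_{d,c}(3\mu)+3c\mu=:g(k).
\]
If $G-X$ contained a frame $(\cP,F)$, then $\omega(F)\leq1/3$, and $\cP$ would have a rerouting $\cP'$ in $G$ with $\omega(\cP')\leq1/3$. But then $(\cP',F)$ would be a frame in $G$ of weight less than~$1$. So $G-X$ contains no frame, and by Claim~1 it has no $H$-minor.
\end{proof}

The passage to arbitrary graphs is the reduction to a single hitting vertex from~\cite{BH21}, which is also used in~\cite{SU20}.

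\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $h$ such that $H$ is a minor of both $L_h$ and $D_h$, and let $g$ be given by Lemma~\ref{lem:main} for $t=2h$. Let $G$ be a graph without $k$ edge-disjoint $H$-expansions. As $H$ is planar, Theorem~\ref{thm:vertex} gives vertices $a_1,\ldots,a_n$, where $n\leq\alpha k\log(k+1)$, that meet all $H$-expansions in $G$.

Let $G_i=G-\{a_{i+1},\ldots,a_n\}$. We construct sets $X_i$ of at most $i\,g(k)$ edges such that $G_i-X_i$ has no $H$-minor, starting with $X_0=\emptyset$. Given $X_{i-1}$, the vertex $a_i$ meets all $H$-expansions in $G_i-X_{i-1}$. A subdivision of $L_{2h}$ contains two disjoint subdivisions of $L_h$, so this graph has no $L_{2h}$-minor. By Lemma~\ref{lem:main}, we obtain $X_i$ by adding at most $g(k)$ edges to $X_{i-1}$. In the end $G-X_n$ has no $H$-minor, and $|X_n|\leq\alpha k\log(k+1)\,g(k)$ is bounded by a polynomial in $k$.
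\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Deleting $u_2$ and $v_4$ from $L_5$ leaves the path
\[
u_1v_1v_2v_3u_3u_4u_5v_5.
\]
Since $u_2$ and $v_4$ are not adjacent, $L_5$ is a subgraph of $D_8$. The same holds for all shorter ladders, so Theorem~\ref{thm:general} applies.
\end{proof}

\section{Discussion}\label{sec:disc}

Why does the behaviour change between five and six rungs? The ladder $L_6$ has three disjoint cycles, while a double fan has at most two. Our results can thus be summarised by saying that a ladder has the edge-\EP\ property exactly if it is a minor of a double fan.

This suggests a weaker form of Conjecture~\ref{conj}: does every minor of a double fan have the edge-\EP\ property? We leave this open. It is true for $K_4$~\cite{BH21}, which is not a minor of a ladder. By Lemma~\ref{lem:main}, a family of graphs witnessing a negative answer would have to contain arbitrarily long ladders as minors.

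We have not tried to optimise the polynomial in Theorem~\ref{thm:general}, and its degree is large. For three rungs, the bound $O(k^3\log k)$ of~\cite{SU20} is better than ours. We do not know the optimal order of the edge-\EP\ function for $L_4$ or $L_5$.

\begin{thebibliography}{99}

\bibitem{Alon98} N.~Alon, Piercing $d$-intervals, \emph{Discrete Comput. Geom.} 19 (1998), 333--334.

\bibitem{BH21} H.~Bruhn and M.~Heinlein, $K_4$-subdivisions have the edge-\EP\ property, \emph{SIAM J. Discrete Math.} 35 (2021); arXiv:1808.10380.

\bibitem{BHJ19} H.~Bruhn, M.~Heinlein and F.~Joos, Long cycles have the edge-\EP\ property, \emph{Combinatorica} 39 (2019), 1--36.

\bibitem{BHJ21} H.~Bruhn, M.~Heinlein and F.~Joos, The edge-\EP\ property, \emph{Combinatorica} 41 (2021), 147--173.

\bibitem{BS23a} H.~Bruhn and R.~Steck, On the edge-\EP\ property of walls, arXiv:2305.12897.

\bibitem{CHJR19} W.~Cames van Batenburg, T.~Huynh, G.~Joret and J.-F.~Raymond, A tight \EP\ function for planar minors, \emph{Adv. Comb.} 2019:2.

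\bibitem{CJU19} W.~Cames van Batenburg, G.~Joret and A.~Ulmer, \EP\ from ball packing, arXiv:1912.07965.

\bibitem{EP65} P.~Erd\H{o}s and L.~P\'osa, On independent circuits contained in a graph, \emph{Canad. J. Math.} 17 (1965), 347--352.

\bibitem{GVY96} N.~Garg, V.~V.~Vazirani and M.~Yannakakis, Approximate max-flow min-(multi)cut theorems and their applications, \emph{SIAM J. Comput.} 25 (1996), 235--251.

\bibitem{HJMSW22} T.~Huynh, G.~Joret, P.~Micek, M.~T.~Seweryn and P.~Wollan, Excluding a ladder, \emph{Combinatorica} 42 (2022); arXiv:2002.00496.

\bibitem{RST16} J.-F.~Raymond, I.~Sau and D.~M.~Thilikos, An edge variant of the \EP\ property, \emph{Discrete Math.} 339 (2016), 2027--2035.

\bibitem{RT17} J.-F.~Raymond and D.~M.~Thilikos, Recent techniques and results on the \EP\ property, \emph{Discrete Appl. Math.} 231 (2017), 25--43.

\bibitem{RS86} N.~Robertson and P.~D.~Seymour, Graph minors. V. Excluding a planar graph, \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

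\bibitem{BS23b} R.~Steck and H.~Bruhn, Subcubic graphs of large treewidth do not have the edge-\EP\ property, arXiv:2306.09058.

\bibitem{SU20} R.~Steck and A.~Ulmer, On the edge-\EP\ property of ladders, arXiv:2003.03236.

\end{thebibliography}

\end{document}
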